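\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ce}{\mathrm{e}}
\newcommand{\cd}{\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem{Eg}[Thm]{Example}
\setlist[enumerate]{label=(\roman*)}

\title{\textbf{Feynman--Kac penalizations with arbitrary potentials for L\'evy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
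\maketitle

\begin{abstract}
We study the long-time limit of a symmetric L\'evy process penalized by a Feynman--Kac functional. The positive part of the potential is unrestricted at infinity, the negative part is of Kato class, and any closed set of hard obstacles is allowed. For one-dimensional processes with local times and a regular L\'evy density, the limit along deterministic times exists for every such weight if and only if the variance is infinite. The limit is a Doob transform, possibly explosive, by a function which is unique up to a constant. Convergence also holds for all isotropic $\alpha$-stable processes on $\bR^d$ with $d+\alpha\le3$, and in every dimension for killing weights with subexponential survival. In all these cases we obtain the non-local analogue of Davies' ratio conjecture for heat kernels.
\end{abstract}
{\small Keywords and phrases: L\'evy process; penalization; Feynman--Kac semigroup; ratio limit theorem; Liouville theorem}

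\section{Introduction}
Let $B$ be a standard Brownian motion with local times $(L^a_t)$, let $\mu$ be a measure with $0<\int(1+|a|)\mu(\cd a)<\infty$, and put $\Gamma_t=\exp(-\int L^a_t\mu(\cd a))$. A basic theorem of Roynette--Vallois--Yor~\cite{RVY} gives a positive function $\varphi$ such that
\begin{equation}\label{eq:RVY}
\lim_{t\to\infty}\frac{\bP[F_s\Gamma_t]}{\bP[\Gamma_t]}
=\bP\Big[F_s\Gamma_s\frac{\varphi(B_s)}{\varphi(0)}\Big]
\end{equation}
for every bounded functional $F_s$ of the path up to time $s$.

Feynman--Kac penalizations of symmetric stable processes were studied by Yano--Yano--Yor~\cite{YYY} and M.~Takeda~\cite{MT}, for potentials which are small at infinity. For general one-dimensional L\'evy processes, S.~Takeda--Yano~\cite{TY} treated functions of the local time at one point, replacing $t$ by random times called clocks. In the recurrent case they found that the limit depends on the clock when the variance is finite, and that their exponential and hitting time clocks agree when it is infinite. Iba extended this approach to finitely many points~\cite{Iba2}, to bounded obstacles~\cite{Iba1} and to Kac killing~\cite{Iba3}. The last paper also covers the constant clock, that is, deterministic times, under a regular variation condition.

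We ask which L\'evy processes have a limit~\eqref{eq:RVY} for \emph{all} potentials. This includes growing, oscillating and random potentials, for which no general asymptotic formula for $\bP[\Gamma_t]$ can be expected. For symmetric processes with regular tails, the answer is again decided by the variance.

\subsection{Main results}
Let $(X,\bP_x)$ be a symmetric L\'evy process on $\bR^d$ with its usual filtration $(\cF_t)$. We write $\bP=\bP_0$, and $\bP_x[\,\cdot\,]$ for expectation. Except in Theorem~\ref{Thm:finite} and Section~\ref{Sec:finite}, the characteristic exponent has the form
\[
\varPsi(\xi)=\tfrac12\,\xi\cdot\Sigma\xi+\int_{\bR^d}(1-\cos\xi\cdot y)\,j(|y|)\,\cd y,
\]
and we assume the following:
\begin{itemize}
\item[\textbf{(B)}] $\int\ce^{-t\varPsi(\xi)}\cd\xi<\infty$ for all $t>0$.
\item[\textbf{(J)}] $j$ is positive and non-increasing, $\sup_{r\ge1}j(r)/j(2r)<\infty$, $j(r+1)/j(r)\to1$ as $r\to\infty$, and $\int_{|y|\ge1}|y|^\kappa j(|y|)\,\cd y<\infty$ for some $\kappa>0$.
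\end{itemize}
A positive non-increasing $j$ satisfies (J) if it is regularly varying at infinity with index less than $-d$. When $d=1$, the condition (B) follows from the standing assumption of~\cite{TY}, which ensures that local times exist:
\begin{itemize}
\item[\textbf{(A)}] $\int_0^\infty(1+\varPsi(\xi))^{-1}\cd\xi<\infty$.
\end{itemize}

By a \emph{weight} we mean a functional
\[
\Gamma_t=\exp(-A^+_t+A^-_t)\,1_{\{X_r\in D\text{ for all }0\le r\le t\}}.
\]
Here $D$ is any non-empty open set, and $A^\pm$ are finite positive continuous additive functionals defined under every $\bP_x$. The only restriction is the Kato condition $\lim_{t\to0+}\sup_x\bP_x[A^-_t]=0$. For instance, $A^+_t-A^-_t$ may be $\int_0^tV(X_r)\cd r$ for any locally bounded $V$ which is bounded below.

The operators $f\mapsto\bP_\cdot[\Gamma_tf(X_t)]$ form a strongly continuous self-adjoint semigroup on $L^2(D)$; see~\cite[Sections 4.4 and 6.1]{FOT} and~\cite{ABM}. We write their norms as $\ce^{-\lambda_0t}$, where $\lambda_0\in\bR$, and set
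\[
K_tf(x)=\ce^{\lambda_0t}\bP_x[\Gamma_tf(X_t)],\qquad
\omega(x)=j(1\vee|x|),\qquad \|f\|_\omega=\int|f|\,\omega\,\cd x .
\]
A \emph{positive solution} is a pair $(u,c)\ne(0,0)$, consisting of a measurable function $u\colon\bR^d\to[0,\infty)$ with $\|u\|_\omega<\infty$ and a constant $c\ge0$, such that
\begin{equation}\label{eq:sol}
u(x)=K_tu(x)+c\int_0^tK_r1(x)\,\cd r,\qquad t>0,\ x\in\bR^d.
\end{equation}
Formally, $(\varPsi(-\mathrm{i}\nabla)+V-\lambda_0)u=c$ in $D$. The constant $c$ accounts for jumps to infinity. We consider two conditions:
\begin{itemize}
\item[\textbf{(I)}] $\int_1^\infty r^2j(r)\,\cd r=\infty$.
\item[\textbf{(II)}] $X$ is isotropic $\alpha$-stable with $0<\alpha<2$, $A^-=0$ and $\lambda_0=0$.
\end{itemize}
The condition (I) does not involve the weight. For $d=1$ it says that $m^2:=\bP[X_1^2]=\infty$. For stable processes it says that $d+\alpha\le3$.

Our penalization results rest on the following Liouville theorem.

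\begin{Thm}\label{Thm:unique}
Suppose that (I) or (II) holds. Then there is exactly one positive solution $(\varphi,c)$ with $\|\varphi\|_\omega+c=1$, and $\varphi>0$ on $D$.
\end{Thm}

Uniqueness is proved in Section~\ref{Sec:unique} and existence in Section~\ref{Sec:penal}. We define
\[
M_s=\ce^{\lambda_0s}\Gamma_s\varphi(X_s),\qquad
G(x)=\int_0^\infty\ce^{\lambda_0t}\bP_x[\Gamma_t]\,\cd t .
\]
We call a bounded $\cF_s$-measurable functional $F_s$ \emph{local} if it vanishes on $\{|X_s|>R\}$ for some $R$.

\begin{Thm}[constant clock]\label{Thm:main}
Suppose that (I) or (II) holds. Let $f\ge0$ be bounded and measurable with $\int_Df>0$, and let $x\in D$. Then
\begin{equation}\label{eq:ratio}
\lim_{t\to\infty}\frac{\bP_y[\Gamma_{t-s}f(X_{t-s})]}{\bP_x[\Gamma_tf(X_t)]}
=\ce^{\lambda_0s}\frac{\varphi(y)}{\varphi(x)},\qquad y\in\bR^d,\ s\in\bR,
\end{equation}
and, for all $s>0$ and all local functionals $F_s$,
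\begin{equation}\label{eq:penal}
\lim_{t\to\infty}\frac{\bP_x[F_s\Gamma_tf(X_t)]}{\bP_x[\Gamma_tf(X_t)]}
=\bP_x\Big[F_s\frac{M_s}{M_0}\Big].
\end{equation}
Moreover, exactly one of the following cases occurs.
\begin{enumerate}
\item $G=\infty$ on $D$. Then $c=0$, $M$ is a martingale, and \eqref{eq:penal} holds uniformly over all $\cF_s$-measurable $F_s$ with $|F_s|\le1$.
\item $G<\infty$ on $D$. Then $c>0$ and $\varphi=cG$. The limit is the law of a process with finite lifetime, and the lifetime has density $\ce^{\lambda_0t}\bP_x[\Gamma_t]/G(x)$.
\end{enumerate}
\end{Thm}

In case (ii), the mass lost in the limit belongs to paths for which $X_s$ escapes from every bounded set as $t\to\infty$.

Bridges and the exponential clock lead to the same function $\varphi$. Let $k_t(x,y)$ be the symmetric kernel of $K_t$ (see Section~\ref{Subsec:FK}), and let $\be_q$ be an independent exponential time of mean $1/q$.

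\begin{Cor}\label{Cor:other}
Suppose that (I) or (II) holds.
\begin{enumerate}
\item For $x,y,x',y'\in D$ and $s\in\bR$,
\[
\lim_{t\to\infty}\frac{k_{t+s}(x,y)}{k_t(x',y')}=\frac{\varphi(x)\varphi(y)}{\varphi(x')\varphi(y')}.
\]
\item If $\lambda_0=0$, then for $x\in D$ and bounded $\cF_s$-measurable $F_s$,
\[
\lim_{q\to0+}\frac{\bP_x[F_s\Gamma_{\be_q};s<\be_q]}{\bP_x[\Gamma_{\be_q}]}=\bP_x\Big[F_s\frac{M_s}{M_0}\Big].
\]
\end{enumerate}
\end{Cor}

We prove Theorem~\ref{Thm:main} and Corollary~\ref{Cor:other} in Section~\ref{Sec:penal}. The next theorem, proved in Section~\ref{Sec:finite}, gives the converse on the line. It does not need (J), so it applies to Brownian motion too.

\begin{Thm}\label{Thm:finite}
Let $X$ be a one-dimensional symmetric L\'evy process which satisfies (A) and $m^2<\infty$. Then there are points $a_n$ with $|a_n|\to\infty$ and summable constants $\beta_n>0$ with the following property. For $\Gamma_t=\exp(-\sum_n\beta_nL^{a_n}_t)$ and $F_1=1_{\{1\le X_1\le2\}}$, the ratios
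\[
\frac{\bP[F_1\Gamma_t]}{\bP[\Gamma_t]}\quad\text{and}\quad
\frac{\bP[F_1\Gamma_{\be_q};1<\be_q]}{\bP[\Gamma_{\be_q}]}
\]
have no limit as $t\to\infty$ and as $q\to0+$, respectively.
\end{Thm}

Theorems~\ref{Thm:main} and~\ref{Thm:finite} together answer our question.

\begin{Cor}\label{Cor:iff}
Let $d=1$ and suppose that (A) and (J) hold. The following are equivalent:
\begin{enumerate}
\item $\bP_x[F_s\Gamma_t]/\bP_x[\Gamma_t]$ converges as $t\to\infty$ for every weight $\Gamma$, every $x\in D$ and every local functional $F_s$;
\item $m^2=\infty$.
\end{enumerate}
\end{Cor}

\subsection{Backgrounds of the ratio limit theorems}
Davies~\cite{Davies} conjectured that ratios of heat kernels as in Corollary~\ref{Cor:other}~(i) always converge for second order elliptic operators. Pinchover~\cite{Pinchover} related the conjecture to the uniqueness of positive solutions at the bottom of the spectrum, and we follow this general scheme. Kozma~\cite{Kozma} disproved the graph version by letting two parts of a graph dominate in turn. Theorem~\ref{Thm:finite} uses the same idea, together with the results of~\cite{TY} on the renormalized zero resolvent.

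For jump processes, the earlier limit theorems known to us prescribe the behavior of the weight at infinity. Besides the works cited above, see Kaleta--L\H{o}rinczi~\cite{KL} for confining potentials and Bogdan--Palmowski--Wang~\cite{BPW} for cones. Under (II) with $A^+=0$, Theorem~\ref{Thm:unique} is essentially due to Bogdan--Kulczycki--Kwa\'snicki~\cite{BKK}, and the two cases of Theorem~\ref{Thm:main} correspond to their accessible and inaccessible points at infinity. Their boundary Harnack principle does not cover our main case (I), since $V-\lambda_0$ may change sign everywhere without decaying. We use instead a flux estimate based on the inequality $K_1\le I$ in $L^2$.

The passage to deterministic times relies on two inequalities for symmetric kernels, given in Lemma~\ref{Lem:entropy}. The first is due to Sa\u{g}lam~\cite{Saglam}, and our proof of both is modelled on his entropy method.

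\begin{Rem}
We do not prove that (I) is necessary when $d\ge2$. We expect that it is, because the motion along a thin tube has finite variance when (I) fails. Our proofs use symmetry throughout, and we make no claim for asymmetric processes.
\end{Rem}

\subsection{Organization}
Section~\ref{Sec:prelim} collects bounds for the semigroup. Section~\ref{Sec:time} shows that a fixed shift of time is asymptotically negligible. Section~\ref{Sec:unique} is devoted to the uniqueness of positive solutions. In Section~\ref{Sec:penal} we derive the penalization results and give examples. Section~\ref{Sec:finite} treats the finite variance case.

\section{Preliminaries}\label{Sec:prelim}
We write $\ip fg=\int fg\,\cd x$ and $B_R=\{|x|\le R\}$. The letter $C$ denotes positive constants which may change from line to line. They never depend on the space variables or on the radius $R$.

\subsection{The L\'evy density}
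For $R\ge1$, put $\omega_R(x)=j(R\vee|x|)$, so that $\omega=\omega_1$. By (J), there is $p>0$ such that
\begin{equation}\label{eq:om1}
\omega(x+y)\le C(1+|y|)^p\omega(x),\qquad \omega*\omega\le C\omega,\qquad
\lim_{|y|\to\infty}\frac{\omega(x-y)}{\omega(y)}=1.
\end{equation}
The second bound holds because one of $|y|$ and $|x-y|$ is at least $|x|/2$. Monotonicity and doubling of $j$ also give
\begin{gather}
\omega(x-y)\ge C^{-1}\omega_R(y)\qquad\text{if }|x|\le R,\label{eq:om2}\\
\omega(x-y)\le C\omega_R(y)\le C\frac{\omega_R(x)\omega_R(y)}{j(R)}
\qquad\text{if }|x|\le6R,\ |x-y|\ge\frac R2.\label{eq:om3}
\end{gather}
Let $Jf=\omega*f$. By~\eqref{eq:om1}, $J$ is bounded for $\|\cdot\|_\omega$, and
\begin{equation}\label{eq:J}
|Jf(x)|\le C(1+|x|)^p\|f\|_\omega .
\end{equation}

\subsection{The Feynman--Kac semigroup}\label{Subsec:FK}
Khas'minskii's lemma gives $\sup_x\bP_x[\Gamma_t^2]\le C\ce^{Ct}$. By (B) and the Schwarz inequality, $K_t(x,\cd y)$ therefore has a density $\widetilde k_t(x,\cdot)$ whose $L^2$ norm is bounded in $x$, locally uniformly in $t>0$. By self-adjointness,
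\[
k_t(x,y)=\ip{\widetilde k_r(x,\cdot)}{\widetilde k_{t-r}(y,\cdot)}
\]
does not depend on $r\in(0,t)$. It is a bounded symmetric kernel for $K_t$ which satisfies the Chapman--Kolmogorov equation everywhere.

Since $\omega(y)\le j(|y|)$, we may realize $X$ as the sum of a process $X^0$ with jumps bounded by $1$ and an independent compound Poisson process with L\'evy density $\omega$. Let $\sigma$ be the first jump time of the latter, and put
\[
S_tf(x)=\ce^{\lambda_0t}\bP_x[\Gamma_tf(X_t);t<\sigma].
\]
The strong Markov property at $\sigma$ gives
\begin{equation}\label{eq:duhamel}
K_t=S_t+\int_0^tS_rJK_{t-r}\,\cd r .
\end{equation}
Iteration expands $K_t$ according to the number of compound Poisson jumps. In particular, on non-negative functions,
\begin{equation}\label{eq:series}
\int_0^\infty K_t\,\cd t=\sum_{n\ge0}(WJ)^nW,\qquad\text{where }W=\int_0^\infty S_t\,\cd t .
\end{equation}

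\begin{Lem}\label{Lem:kernel}
Fix $t_0>0$. The following assertions hold.
\begin{enumerate}
\item $\int S_t(x,\cd y)\,\ce^{2|y-x|}\le C$ for $0<t\le t_0$.
\item $\|S_tf\|_\omega\le\|K_tf\|_\omega\le C\|f\|_\omega$ for $f\ge0$ and $0<t\le t_0$.
\item $k_t(x,y)\le C\omega(x-y)$ for $1/2\le t\le1$.
\item If $f\ge0$ and $\int_Df>0$, then $K_tf>0$ on $D$ for all $t>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) This follows from the Schwarz inequality, since $X^0$ has all exponential moments.

(ii) Put $\omega^z=\omega(\cdot-z)$. By (i) and~\eqref{eq:om1}, we have $S_t\omega^z\le C\omega^z$ and $J\omega^z\le C\omega^z$. Summing the expansion of $K_t$ gives $K_t\omega^z\le C\omega^z$. Now take $z=0$ and use symmetry.

(iii) The same bounds give $S_{r}JK_{r'}f\le CJf$ for $f\ge0$ and $r,r'\le1$. Hence, by~\eqref{eq:duhamel},
\[
k_{t/2}(x,\cdot)\le s_x+C\omega^x\quad\text{a.e.},
\]
where $s_x\le k_{t/2}(x,\cdot)\le C$ is the density of $S_{t/2}(x,\cdot)$. By (i), $\int s_x(z)^2\ce^{2|z-x|}\cd z\le C$, so $\ip{s_x}{s_y}\le C\ce^{-|x-y|}\le C\omega(x-y)$. The products $\ip{s_x}{\omega^y}$ and $\ip{\omega^x}{\omega^y}$ are also at most $C\omega(x-y)$. The Chapman--Kolmogorov equation gives (iii).

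(iv) We may assume that $f\in L^2(D)$. Each $K_r$ is injective on $L^2(D)$, so $JK_rf>0$ everywhere. For $x\in D$ we have $S_r1(x)>0$ for small $r$. Now apply~\eqref{eq:duhamel}.
\end{proof}

By (iii), (iv) and~\eqref{eq:J}, the function $u$ in a positive solution is locally bounded and is strictly positive on $D$. It vanishes off $D$.

\begin{Lem}\label{Lem:Seq}
Let $u\ge0$ be finite with $\|u\|_\omega<\infty$, and let $c\ge0$. Then \eqref{eq:sol} is equivalent to
\begin{equation}\label{eq:solS}
u=S_tu+\int_0^tS_r(Ju+c)\,\cd r\qquad\text{for all }t>0 .
\end{equation}
\end{Lem}

\begin{proof}
Let $u_t$ be the right-hand side of~\eqref{eq:sol}. By~\eqref{eq:duhamel},
\[
u_t=S_tu+\int_0^tS_r(Ju_{t-r}+c)\,\cd r.
\]
So \eqref{eq:sol} implies \eqref{eq:solS}. Conversely, \eqref{eq:solS} gives $u_t-u=\int_0^tS_rJ(u_{t-r}-u)\cd r$. Gronwall's lemma yields $\|u_t-u\|_\omega=0$ for all $t$. The same identity then shows that $u_t=u$ everywhere.
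\end{proof}

\section{The ratio limit in time}\label{Sec:time}
Neither (I) nor (II) is needed in this section.

\subsection{Key lemma for symmetric kernels}
\begin{Lem}\label{Lem:entropy}
Let $K$ be an operator on $L^2(\bR^d)$ with a non-negative symmetric kernel $k$, and suppose that $0\le K\le I$ in the sense of quadratic forms. Let $f,g\in L^2$ be non-negative, and put $z_n=\ip g{K^nf}$. Suppose that $N\ge1$ and $z_N>0$, and put
\[
\delta=\frac1N\log\frac{\|f\|_2\|g\|_2}{z_N}.
\]
Then $z_{N+2}\ge\ce^{-2\delta}z_N$ and $z_{N-1}\ge(1-4\sqrt\delta)z_N$.
\end{Lem}

\begin{proof}
Put $u_n=K^ng$ and $v_n=K^{N-n}f$. Let $\bQ$ be the law of $(x_0,\dots,x_N)$ with density
\[
z_N^{-1}g(x_0)k(x_0,x_1)\cdots k(x_{N-1},x_N)f(x_N).
\]
Then $x_n$ has density $\psi_n^2$, where $\psi_n=(u_nv_n/z_N)^{1/2}$. The pair $(x_n,x_{n+1})$ has density $\pi_n(x,y)=u_n(x)k(x,y)v_{n+1}(y)/z_N$. The variables $\rho_n=u_n(x_n)/v_n(x_n)$ are a.s.\ positive and finite.

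Set $Y_n=(\rho_{n+1}/\rho_n)^{1/2}$. Regarding $Y_n$ as a function of $(x_n,x_{n+1})$, we have
\begin{equation}\label{eq:Ypi}
(Y_n\pi_n)(x,y)=\psi_n(x)k(x,y)\psi_{n+1}(y).
\end{equation}
Similarly $(Y_n^2\pi_n)(x,y)\le v_n(x)k(x,y)u_{n+1}(y)/z_N$. Hence
\[
\bQ[Y_n]=\ip{\psi_n}{K\psi_{n+1}}\le1,\qquad \bQ[Y_n^2]\le z_{N+2}/z_N .
\]
The product of the $Y_n$ telescopes, so
\[
\bQ\Big[\prod_{n=0}^{N-1}Y_n^{-1}\Big]\le\bQ[\rho_0]^{1/2}\bQ[\rho_N^{-1}]^{1/2}
\le\frac{\|g\|_2\|f\|_2}{z_N}=\ce^{N\delta}.
\]
Each $\log Y_n$ has an integrable positive part. By Jensen's inequality, there is thus an index $n$ with $\bQ[\log Y_n]\ge-\delta$, and we fix it. Then $\bQ[Y_n^a]\ge\ce^{-a\delta}$ for all $a>0$. The case $a=2$ gives the first assertion.

The case $a=1/2$ gives $\bQ[(\sqrt{Y_n}-1)^2]\le\delta$. By the Schwarz inequality, $\bQ[|Y_n-1|]\le2\sqrt\delta$. The case $a=1$, together with $0\le K\le I$, gives
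\[
\ce^{-\delta}\le\ip{\psi_n}{K\psi_{n+1}}\le\tfrac14\|\psi_n+\psi_{n+1}\|_2^2
=1-\tfrac14\|\psi_n-\psi_{n+1}\|_2^2 ,
\]
so that $\|\psi_n-\psi_{n+1}\|_2\le2\sqrt\delta$. By~\eqref{eq:Ypi}, $\pi_n$ is therefore within $4\sqrt\delta$ in $L^1$ of the symmetric function $\psi_n(x)k(x,y)\psi_n(y)$. Writing $w=(u_nv_{n+1})^{1/2}$, we conclude that
\[
1-4\sqrt\delta\le\iint\pi_n(x,y)\wedge\pi_n(y,x)\,\cd x\,\cd y
\le\frac{\ip w{Kw}}{z_N}\le\frac{\|w\|_2^2}{z_N}=\frac{z_{N-1}}{z_N}.\qedhere
\]
\end{proof}

\subsection{Application to the Feynman--Kac semigroup}
The function $f$ in Theorem~\ref{Thm:main} need not be in $L^2$. The following estimates allow us to truncate it.

\begin{Lem}\label{Lem:growth}
The following assertions hold as $t\to\infty$.
\begin{enumerate}
\item If $f,g\ge0$, $\int_Df>0$ and $\int_Dg>0$, then $\ip g{K_tf}\ge\ce^{-o(t)}$.
\item $\sup_xK_t1(x)=\ce^{o(t)}$.
\item For $\varepsilon>0$, we have $\sup_xK_t(x,\{y\colon|y-x|>\ce^{\varepsilon t}\})\le\ce^{-\kappa\varepsilon t+o(t)}$.
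\end{enumerate}
\end{Lem}

\begin{proof}
(i) We may assume that $f,g\in L^2$. The function $\psi=K_1f\wedge K_1g$ is positive on $D$, and $\ip g{K_{2t+2}f}\ge\|K_t\psi\|_2^2$. By the spectral theorem, either $\|K_t\psi\|_2=\ce^{-o(t)}$, or $\|K_t\psi\|_2=O(\ce^{-\varepsilon t})$ for some $\varepsilon>0$. In the second case the same decay holds for all functions dominated by a multiple of $\psi$. These are dense in $L^2(D)$, so the spectral projection of $K_1$ on $(\ce^{-\varepsilon},1]$ vanishes. This contradicts $\|K_1\|=1$.

(ii), (iii) The function $a(t)=\sup_xK_t1(x)$ is submultiplicative and locally bounded. Thus $\gamma=\lim t^{-1}\log a(t)$ exists, and $\gamma\ge0$ by (i). Divide $[0,t]$ into $n=\lceil t\rceil$ intervals of length $l\in[1/2,1]$. If the total displacement exceeds $\ce^{\varepsilon t}$, then one of the $n$ increments exceeds $\ce^{\varepsilon t}/n$. By Lemma~\ref{Lem:kernel}~(iii) and (J), the supremum in (iii) is therefore at most
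\[
C(\ce^{\varepsilon t}/n)^{-\kappa}\sum_{i=0}^{n-1}a(il)\,a(t-(i+1)l)\le\ce^{(\gamma-\kappa\varepsilon)t+o(t)}.
\]
On the other hand, $K_t(x,E)\le\|k_1(x,\cdot)\|_2|E|^{1/2}\le C|E|^{1/2}$ for $t\ge1$, where $|E|$ is the Lebesgue measure of $E$. Hence $\gamma\le(\gamma-\kappa\varepsilon)\vee(d\varepsilon/2)$ for all $\varepsilon>0$. This forces $\gamma=0$, and both assertions follow.
\end{proof}

\begin{Prop}\label{Prop:time}
Let $f\ge0$ be bounded and let $0\le g\le C\omega$, with $\int_Df>0$ and $\int_Dg>0$. Put $z(t)=\ip g{K_tf}$. Then $z(t+s)/z(t)\to1$ as $t\to\infty$, locally uniformly in $s\in\bR$.
\end{Prop}

\begin{proof}
Fix $s,\varepsilon>0$ and let $f_t=f1_{\{|x|\le\ce^{2\varepsilon t}\}}$. We have $\int_{|x|>\ce^{\varepsilon t}}g\le C\ce^{-\kappa\varepsilon t}$. So Lemma~\ref{Lem:growth} shows that, for $t'\in\{t-s,t,t+2s\}$,
\[
0\le z(t')-\ip g{K_{t'}f_t}\le\ce^{-\kappa\varepsilon t+o(t)}=o(z(t')).
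\]
Apply Lemma~\ref{Lem:entropy} with $K=K_s$, $N=\lfloor t/s\rfloor-1$ and the functions $g$ and $K_{t-Ns}f_t$. Since $\|f_t\|_2\le C\ce^{d\varepsilon t}$, we have $\delta\le sd\varepsilon+o(1)$. As $\varepsilon$ is arbitrary,
\[
\liminf_{t\to\infty}\frac{z(t+2s)}{z(t)}\ge1,\qquad
\liminf_{t\to\infty}\frac{z(t-s)}{z(t)}\ge1 .
\]
These bounds hold for all $s>0$, which proves the convergence. Local uniformity follows from the uniform convergence theorem~\cite[Theorem 1.2.1]{BGT} for the slowly varying function $z(\log\cdot)$.
\end{proof}

\section{Uniqueness of positive solutions}\label{Sec:unique}
Throughout this section we suppose that $(u,c_u)$ and $(v,c_v)$ are positive solutions which are not proportional, and we derive a contradiction. Jumps between $\{u>v\}$ and $\{u<v\}$ give an upper bound for the Green function. A flux estimate gives a lower bound for it on every large annulus. The two bounds turn out to be incompatible.

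By~\eqref{eq:sol}, $u/v$ is not a.e.\ constant on $D$. After multiplying $(v,c_v)$ by a constant, we may thus assume that the functions $w_\pm=(u-v)^\pm$ both have positive integral over some ball $B=B_{R_0}$, where $R_0\ge1$. Put $c_\pm=(c_u-c_v)^\pm$, and write $K=K_1$ and $k=k_1$. By~\eqref{eq:sol},
\begin{equation}\label{eq:sub}
w_\pm\le K_tw_\pm+c_\pm\int_0^tK_r1\,\cd r,
\qquad\text{in particular}\quad(I-K)w_\pm\le Cc_\pm .
\end{equation}
For $R\ge1$ we define
\[
H_\pm(R)=c_\pm+\ip{w_\pm}{\omega_R},\qquad H=H_+\wedge H_-,\qquad \overline H(x)=H(1\vee|x|).
\]
The function $H$ is positive and non-increasing, and $H/j$ is non-decreasing. In particular, $H(R)\le CH(2R)$. Since one of $c_\pm$ is zero, $H(R)\to0$ as $R\to\infty$.

\subsection{Key lemmas for the uniqueness}
\begin{Lem}\label{Lem:green}
Let $g=\sum_{n\ge0}K^n1_B$. Then $\ip g{\overline H}<\infty$, the function $g$ is locally bounded, $(I-K)g=1_B$, and
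\begin{equation}\label{eq:eps}
\varepsilon(R):=\frac{H(R)\ip g{\omega_R}}{j(R)}\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}
\end{Lem}

\begin{proof}
Put $b=(Jw_++c_+)\wedge(Jw_-+c_-)$. By~\eqref{eq:om2}, we have $b\ge C^{-1}\overline H$. Since $u=u\wedge v+w_+$ and $v=u\wedge v+w_-$, both $Ju+c_u$ and $Jv+c_v$ dominate $J(u\wedge v)+b$. Letting $t\to\infty$ in~\eqref{eq:solS} gives
\[
u\wedge v\ge WJ(u\wedge v)+Wb .
\]
By iteration and~\eqref{eq:series}, we obtain
\begin{equation}\label{eq:leak}
\int_0^\infty K_t\overline H\,\cd t\le C\,(u\wedge v).
\end{equation}

Next we check that $J\overline H\le C\overline H$. If $|y|\ge|x|/2$, then $\overline H(y)\le C\overline H(x)$. If $|y|<|x|/2$, then
\[
\omega(x-y)\overline H(y)\le C\omega(x)\overline H(y)\le C\omega(y)\overline H(x).
\]
The claim follows, as $\omega$ is integrable.

By Lemma~\ref{Lem:kernel}~(iii), $K^n1_B\le CJK_t1_B$ for $n-1<t\le n-1/2$. Therefore
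\[
\ip g{\overline H}\le\ip{1_B}{\overline H}+C\int_0^\infty\ip{K_t1_B}{\overline H}\,\cd t,
\]
which is finite by symmetry and~\eqref{eq:leak}. Since $\overline H\ge C^{-1}\omega$, we get $\|g\|_\omega<\infty$. Hence $g=1_B+Kg$ is locally bounded.

Finally, the two monotonicity properties of $H$ give $H(R)\omega_R(x)/j(R)\le\overline H(x)$. The left-hand side tends to $0$ for each $x$, so \eqref{eq:eps} follows by dominated convergence.
\end{proof}

We have no large-scale pointwise control of $g$ and $w_\pm$ in terms of their averages. We therefore choose cut-off functions which are flat where these functions concentrate. Put
\[
U(R)=\int_0^Rr^2j(1\vee r)\,\cd r,\qquad \Lambda(R)=\frac{U(R)}{R^3j(R)}\ge\frac13\qquad(R\ge1).
\]

\begin{Lem}\label{Lem:cutoff}
Let $R\ge1$, $a>0$, and let $f_1,f_2\ge0$ be integrable. There is a continuous $\eta\colon\bR^d\to[0,1]$, equal to $1$ on $B_a$ and to $0$ off $B_{a+R}$, such that for $i=1,2$,
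\[
\iint_{|x-y|\le R}(\eta(x)-\eta(y))^2\omega(x-y)f_i(x)f_i(y)\,\cd x\,\cd y
\le C\Lambda(R)j(R)\|f_i\|_1^2 .
\]
The constant $C$ is absolute.
\end{Lem}

\begin{proof}
Normalize each non-zero $f_i$ to have integral $1$. Let $\mu$ be the image of $(f_1+f_2)\cd x$ under $x\mapsto|x|$. Let $E$ be the set of $r\in[a,a+R]$ such that $\mu(I)\le8|I|/R$ for every open interval $I$ containing $r$. The uncentered maximal operator on $\bR$ is of weak type $(1,1)$ with constant $2$, and $\mu(\bR)\le2$. Hence $|E|\ge R/2$. Put
\[
\theta(r)=\frac{|E\cap(r,\infty)|}{|E|},\qquad\eta(x)=\theta(|x|).
\]
Then $|\theta(r)-\theta(r')|\le2|r-r'|/R$. If $\theta$ is not constant on $[r-l,r+l]$, then this interval meets $E$, so its $\mu$-measure is at most $16l/R$.

Fix $r$ and split the range of $r'$ into $|r-r'|\le1$ and $2^{n-1}<|r-r'|\le2^n$ for $n\ge1$. This gives
\begin{align*}
&\int_{|r-r'|\le R}(\theta(r)-\theta(r'))^2j(1\vee|r-r'|)\,\mu(\cd r')\\
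&\qquad\le\frac{64}{R^3}\sum_{n\ge0,\ 2^{n-1}\le R}2^{3n}j(1\vee2^{n-1})\le\frac{CU(R)}{R^3}.
\end{align*}
Integrate with respect to $\mu(\cd r)$ and use $\omega(x-y)\le j(1\vee\big||x|-|y|\big|)$.
\end{proof}

\subsection{Proof of uniqueness under (I)}
Let $R>R_0$. Choose the sign for which $H_\pm(R)=H(R)$, and write $(w,c)$ for the corresponding pair $(w_\pm,c_\pm)$. Let $\Omega_R=\{R/2\le|x|\le7R\}$, and put $g_R=\int_{\Omega_R}g$ and $w_R=\int_{\Omega_R}w$. We shall prove that
\begin{equation}\label{eq:flux}
\int_Bw\le C\Lambda(R)H(R)g_R+C\varepsilon(R).
\end{equation}

Apply Lemma~\ref{Lem:cutoff} to $g1_{\Omega_R}$ and $w1_{\Omega_R}$ with $a=R$, $3R$ and $5R$. Call the resulting functions $\eta_1$, $\eta$ and $\eta_2$, in this order. Put $\zeta=\eta_2-\eta_1$. Then $\zeta=1$ on $\{2R\le|x|\le5R\}$, $\zeta=0$ off $\{R\le|x|\le6R\}$, and $\eta\zeta=\eta-\eta_1$.

\emph{Step 1: localization of the flux.} Define
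\begin{align*}
\Phi(g,w)&=\ip{(I-K)g}{\eta w}-\ip{\eta g}{(I-K)w}\\
&=\iint k(x,y)g(x)w(y)(\eta(x)-\eta(y))\,\cd x\,\cd y .
\end{align*}
The integrals converge absolutely, since $g$ and $w$ are locally bounded and have finite $\|\cdot\|_\omega$ norms. From $(I-K)g=1_B$, \eqref{eq:sub} and $c\le H(R)$, we get
\[
\int_Bw\le\Phi(g,w)+Cc\int_{B_{4R}}g\le\Phi(g,w)+C\varepsilon(R).
\]
If $\eta(x)\ne\eta(y)$ and $\zeta(x)\zeta(y)\ne1$, then $|x|\wedge|y|\le4R$ and $|x-y|\ge R$. So \eqref{eq:om3} and Lemma~\ref{Lem:kernel}~(iii) give
\[
|\Phi(g,w)-\Phi(\zeta g,\zeta w)|\le C\frac{\ip g{\omega_R}\ip w{\omega_R}}{j(R)}\le C\varepsilon(R).
\]
The quadratic form $\cE(f)=\ip f{(I-K)f}$ is non-negative on $L^2$, by the definition of $\lambda_0$. We apply its Schwarz inequality to both terms of $\Phi(\zeta g,\zeta w)$, and obtain
\begin{equation}\label{eq:schwarz}
\int_Bw\le\sqrt{\cE(\zeta g)\cE(\eta\zeta w)}+\sqrt{\cE(\eta\zeta g)\cE(\zeta w)}+C\varepsilon(R).
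\end{equation}

\emph{Step 2: energy bounds.} Let $\chi$ be $\zeta$ or $\eta\zeta$. The symmetry of $k$ gives
\[
\cE(\chi w)=\ip{\chi^2w}{(I-K)w}+\frac12\iint k(x,y)w(x)w(y)(\chi(x)-\chi(y))^2\,\cd x\,\cd y .
\]
The first term is at most $Ccw_R$ by~\eqref{eq:sub}. By~\eqref{eq:om3}, the pairs with $|x-y|\ge R/2$ contribute at most $Cw_R\ip w{\omega_R}$. Every other pair with $\chi(x)\ne\chi(y)$ lies in $\Omega_R\times\Omega_R$. These pairs contribute at most $C\Lambda(R)j(R)w_R^2$, since $\chi$ is a difference of two of our cut-off functions. As $w_R\le CH(R)/j(R)$, we obtain
\[
\cE(\chi w)\le C\,\frac{\Lambda(R)H(R)^2}{j(R)}.
\]
The same computation applies to $g$. The first term now vanishes, because $\chi=0$ on $B$. Hence
\[
\cE(\chi g)\le C\Lambda(R)j(R)g_R^2+Cg_R\ip g{\omega_R}.
\]
Put $\xi=\Lambda(R)H(R)g_R$. Each product under a square root in~\eqref{eq:schwarz} is then at most $C(\xi^2+\xi\varepsilon(R))$. This proves~\eqref{eq:flux}.

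\emph{Step 3: summation over the scales.} Whichever sign was chosen, the left-hand side of~\eqref{eq:flux} is at least $\min(\int_Bw_+,\int_Bw_-)>0$. By~\eqref{eq:eps}, there is $R_1$ such that
\[
\frac1{\Lambda(R)}\le CH(R)g_R\le C\int_{\Omega_R}g\overline H\qquad\text{for all }R\ge R_1.
\]
We integrate with respect to $\cd R/R$. Since $\int_0^\infty1_{\Omega_R}(x)\,\cd R/R\le\log14$, Lemma~\ref{Lem:green} yields
\[
\int_{R_1}^\infty\frac{U'(R)}{U(R)}\,\cd R=\int_{R_1}^\infty\frac{\cd R}{R\Lambda(R)}\le C\ip g{\overline H}<\infty .
\]
Thus $U$ is bounded, which contradicts (I).\qed

\subsection{Proof of uniqueness under (II)}
Here $K_t\le P_t$, where $P_t$ is the stable semigroup. Let $R>R_0$ and choose $(w,c)$ as above. At time $t=R^\alpha$, the stable density is at most $CR^\alpha\omega_R$. So \eqref{eq:sub} gives
\[
w\le\ell:=CR^\alpha H(R)\qquad\text{on }B_{3R}.
\]
Let $\theta(x)=1\wedge(|x|/2R)^2$. Then $\theta(x+y)+\theta(x-y)-2\theta(x)\le2\theta(y)$, and hence
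\[
K\theta\le P_1\theta\le\theta+\bP[\theta(X_1)]\le\theta+CR^{-\alpha}.
\]
The function $\widetilde w=(w1_{B_{3R}}-\ell\theta)^+$ vanishes off $B_{2R}$. On $B_{2R}$, we deduce from~\eqref{eq:sub} and~\eqref{eq:om3} that
\[
K\widetilde w\ge K(w1_{B_{3R}})-\ell K\theta\ge w-\ell\theta-CH(R).
\]
Since also $K\widetilde w\ge0$, it follows that $(I-K)\widetilde w\le CH(R)1_{B_{2R}}$ on $\bR^d$. Therefore
\[
\int_B\widetilde w=\ip g{(I-K)\widetilde w}\le CH(R)\int_{B_{2R}}g\le C\varepsilon(R).
\]
On $B$ we have $w-\widetilde w\le\ell\theta\le CR^{\alpha-2}$. Letting $R\to\infty$, we get $\min(\int_Bw_+,\int_Bw_-)=0$, a contradiction.\qed

\section{Feynman--Kac penalization with constant clock}\label{Sec:penal}
\subsection{Subsequential limits}
Let $f$ be as in Theorem~\ref{Thm:main}, and put
\[
N(t)=\|K_tf\|_\omega,\qquad\varphi_t=\frac{K_tf}{N(t)}.
\]
By Proposition~\ref{Prop:time}, $N(t+s)/N(t)\to1$ locally uniformly in $s$. Lemma~\ref{Lem:kernel}~(iii) and~\eqref{eq:J} then give, for all large $t$,
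\begin{equation}\label{eq:poly}
\varphi_t(x)+J\varphi_t(x)\le C(1+|x|)^p .
\end{equation}

\begin{Lem}\label{Lem:subseq}
Every sequence of times tending to infinity has a subsequence $(t_n)$ such that $\varphi_{t_n}\to u$ everywhere, where $(u,c)$ is a positive solution with $\|u\|_\omega+c=1$.
\end{Lem}

\begin{proof}
By~\eqref{eq:poly}, we may choose $(t_n)$ so that $\varphi_{t_n}$ converges weakly$^*$ in $L^\infty(B_R)$, for every $R$, to a function $u\ge0$. Then $c:=1-\|u\|_\omega\ge0$. Apply Proposition~\ref{Prop:time} to bounded functions $g$ with compact support. It shows that $\varphi_{t_n-r}$ has the same weak$^*$ limit for every $r$.

Fix $x$. By~\eqref{eq:om1}, we have $\omega(x-y)-\omega(y)=o(\omega(y))$ as $|y|\to\infty$. Since $\|\varphi_t\|_\omega=1$, it follows that
\begin{align*}
J\varphi_{t_n-r}(x)&=1+\int(\omega(x-y)-\omega(y))\varphi_{t_n-r}(y)\,\cd y\\
&\longrightarrow1+Ju(x)-\|u\|_\omega=Ju(x)+c .
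\end{align*}
For $s>0$, the measure $S_s(x,\cdot)$ is absolutely continuous and has exponential moments. So \eqref{eq:poly} gives $S_s\varphi_{t_n-s}(x)\to S_su(x)$. By~\eqref{eq:duhamel},
\[
\varphi_t=\frac{N(t-s)}{N(t)}S_s\varphi_{t-s}+\int_0^s\frac{N(t-r)}{N(t)}S_rJ\varphi_{t-r}\,\cd r .
\]
Dominated convergence applies by~\eqref{eq:poly} and Lemma~\ref{Lem:kernel}~(i). It yields
\[
\varphi_{t_n}(x)\longrightarrow S_su(x)+\int_0^sS_r(Ju+c)(x)\,\cd r
\]
for all $x$ and all $s>0$. The pointwise limit is a version of $u$, and this version satisfies~\eqref{eq:solS}. Lemma~\ref{Lem:Seq} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{Thm:unique} and~\ref{Thm:main}}
Lemma~\ref{Lem:subseq} provides a positive solution, and Section~\ref{Sec:unique} shows that it is unique up to a constant. This proves Theorem~\ref{Thm:unique}.

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
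All subsequential limits in Lemma~\ref{Lem:subseq} coincide, so $\varphi_t\to\varphi$ everywhere. Together with $N(t-s)/N(t)\to1$, this proves~\eqref{eq:ratio}. By the Markov property, the ratio in~\eqref{eq:penal} equals $\bP_x[F_sM^t_s]$, where
\[
M^t_s=\ce^{\lambda_0s}\Gamma_s\frac{N(t-s)\varphi_{t-s}(X_s)}{N(t)\varphi_t(x)}
\longrightarrow\frac{M_s}{M_0},\qquad\bP_x\text{-a.s.}
\]
For local $F_s$, the bound~\eqref{eq:poly} and dominated convergence give~\eqref{eq:penal}.

If $c>0$, then \eqref{eq:sol} gives $cG\le\varphi<\infty$. Conversely, suppose that $G(x)<\infty$ for some $x\in D$, and take $f=1$. Since $K_t1(x)/N(t)\to\varphi(x)>0$, we have $\|G\|_\omega=\int_0^\infty N(t)\cd t<\infty$. Moreover $G=K_tG+\int_0^tK_r1\,\cd r$, and so $G$ is finite by Lemma~\ref{Lem:kernel}~(iii). Thus $(G,1)$ is a positive solution. By uniqueness, $c>0$ and $\varphi=cG$. In this case
\[
\bP_x\Big[\frac{M_s}{M_0}\Big]=\frac1{G(x)}\int_s^\infty K_t1(x)\,\cd t,
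\]
which identifies the law of the lifetime in (ii).

In the remaining case, $G=\infty$ on $D$ and $c=0$. Then $M$ is a martingale by~\eqref{eq:sol}. Both $M^t_s$ and $M_s/M_0$ have mean $1$, so Scheff\'e's lemma gives convergence in $L^1(\bP_x)$. This is (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:other}]
(i) Taking $f=k_1(\cdot,y)$ in~\eqref{eq:ratio}, we get $k_{t+s}(x,y)/k_t(x',y)\to\varphi(x)/\varphi(x')$. By symmetry, $k_t(x',y)/k_t(x',y')\to\varphi(y)/\varphi(y')$ as well.

(ii) The ratio in question equals
\begin{equation}\label{eq:abel}
\int_s^\infty\ce^{-qt}\bP_x[F_s\Gamma_t]\,\cd t\Big/\int_0^\infty\ce^{-qt}\bP_x[\Gamma_t]\,\cd t .
\end{equation}
If $G(x)=\infty$, then bounded time intervals are negligible as $q\to0+$, and we apply Theorem~\ref{Thm:main}~(i). If $G(x)<\infty$, then \eqref{eq:abel} tends to $\bP_x[F_s\Gamma_sG(X_s)]/G(x)$, and we apply Theorem~\ref{Thm:main}~(ii).
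\end{proof}

\subsection{Examples}
\begin{Eg}[Periodic and random potentials]
Assume (I). If $V$ is bounded and periodic and $D=\bR^d$, then the principal eigenfunction on the torus is a positive solution with $c=0$. Indeed, its eigenvalue is $\lambda_0$ by Lemma~\ref{Lem:growth}~(ii). So case (i) of Theorem~\ref{Thm:main} occurs. The theorem also applies to every realization of a locally bounded random potential which is bounded below, whatever its law.
\end{Eg}

\begin{Eg}[Stable processes]
Let $X$ be isotropic $\alpha$-stable in any dimension. The condition (II) holds if $D$ contains arbitrarily large balls and $V\ge0$ is bounded and vanishes at infinity. Take $D=\bR^d$ and $V(x)=(1+|x|)^{-\beta}$ with $0<\beta<\alpha/2$. Splitting according to whether $X$ leaves $B_R$ by time $t$, we get
\[
\bP[\Gamma_t]\le CtR^{-\alpha}+\exp(-t(1+R)^{-\beta}).
\]
The choice $R=t^\rho$ with $2/\alpha<\rho<1/\beta$ shows that $G(0)<\infty$. So case (ii) occurs.
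\end{Eg}

\begin{Eg}[The borderline]
Let $d=1$, $\Sigma>0$ and $j(r)=r^{-3}(\log r)^{-\beta}$ for large $r$. For every $\beta\in\bR$, the process is attracted to Brownian motion. By Corollary~\ref{Cor:iff}, all its penalizations converge if and only if $\beta\le1$. The property is therefore not determined by the scaling limit.
\end{Eg}

\section{The finite variance case}\label{Sec:finite}
Let $X$ be as in Theorem~\ref{Thm:finite}. It is recurrent, and after a linear change of time we may assume that $m^2=1$. Let $r_q$ be the $q$-resolvent density, which is even and positive definite. The local times are normalized by $\bP_x[\int_0^\infty\ce^{-qt}\cd L^a_t]=r_q(a-x)$.

By Takeda--Yano~\cite[Theorems 1.1 and 1.2]{TY}, the functions $h_q=r_q(0)-r_q$ converge locally uniformly as $q\to0+$ to a continuous subadditive function $h$, and
\begin{equation}\label{eq:h}
\lim_{a\to\pm\infty}\frac{h(a)}{|a|}=1,\qquad
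\lim_{a\to\pm\infty}\{h(x-a)-h(a)\}=\mp x .
\end{equation}
Here $h$ is even and $h(0)=0$. Subadditivity makes $h$ uniformly continuous, so the second limit is locally uniform in $x$.

\subsection{Finitely many points}
Let $\mu=\sum_{i=0}^n\beta_i\delta_{a_i}$, with distinct $a_i$ and $\beta_i>0$. Given slopes $s=(s_+,s_-)\in\bR^2$, we look for a function
\begin{equation}\label{eq:ansatz}
u(x)=b+\frac{s_+-s_-}2\,x+\sum_ip_ih(x-a_i)
\end{equation}
whose coefficients $b,p_0,\dots,p_n$ solve the square linear system
\begin{equation}\label{eq:system}
p_i=\beta_iu(a_i)\quad(0\le i\le n),\qquad\sum_ip_i=\frac{s_++s_-}2 .
\end{equation}
This system is non-singular. Indeed, for $s=0$ any solution satisfies
\[
\sum_i\frac{p_i^2}{\beta_i}=\sum_{i,l}p_ip_lh(a_i-a_l)
=-\lim_{q\to0+}\sum_{i,l}p_ip_lr_q(a_i-a_l)\le0,
\]
so it vanishes. We denote the resulting function by $u^\mu_s$; it is linear in $s$. We also put
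\[
A_t=\int L^a_t\mu(\cd a),\qquad w^\mu_q(x)=\bP_x[\exp(-A_{\be_q})].
\]

\begin{Lem}\label{Lem:points}
The following limits hold locally uniformly on $\bR$.
\begin{enumerate}
\item $r_q(0)w^\mu_q\to u^\mu_{(1,1)}$ as $q\to0+$.
\item Let $\mu'=\mu+\frac1{2|a|}\delta_a$. Then $u^{\mu'}_s\to u^\mu_{(s_+/2,\,s_-)}$ as $a\to\infty$, and $u^{\mu'}_s\to u^\mu_{(s_+,\,s_-/2)}$ as $a\to-\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The identity $1-\ce^{-A_t}=\int_0^t\ce^{-(A_t-A_r)}\cd A_r$ and the Markov property give
\[
1-w^\mu_q(x)=\sum_i\beta_iw^\mu_q(a_i)r_q(x-a_i).
\]
Put $p_i^q=\beta_ir_q(0)w^\mu_q(a_i)\ge0$. Then $r_q(0)w^\mu_q(x)=b^q+\sum_ip^q_ih_q(x-a_i)$ for a constant $b^q$. By recurrence, $w^\mu_q(0)\to0$ and $r_q(a_i)/r_q(0)\to1$, so $\sum_ip_i^q\to1$. Thus $(b^q,p^q)$ solves a linear system whose coefficients and right-hand side converge to those of~\eqref{eq:system} with $s=(1,1)$. The limiting system is non-singular, and (i) follows.

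(ii) By reflection, it suffices to let $a\to\infty$. Changing the constant term, we write $u^{\mu'}_s(x)$ as the right-hand side of~\eqref{eq:ansatz} plus $p_*\{h(x-a)-h(a)\}$. By~\eqref{eq:h}, the coefficients of the system for $(b,p_0,\dots,p_n,p_*)$ converge. The equation $p_*=u^{\mu'}_s(a)/(2a)$ and the equation for the total mass become
\[
2p_*=\frac{s_+-s_-}2+\sum_ip_i-p_*,\qquad\sum_ip_i+p_*=\frac{s_++s_-}2 .
\]
They give $p_*=s_+/4$. The added term tends to $-p_*x$, so the remaining equations are \eqref{eq:ansatz}--\eqref{eq:system} with slopes $(s_+/2,s_-)$. The limiting system is therefore non-singular, and its solution is the asserted one.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:finite}}
We start from $\mu_0=\delta_0$, for which
\[
u^{\mu_0}_{(1,1)}(x)=1+h(x),\qquad u^{\mu_0}_{(1/2,1)}(x)=\frac34\Big(1+h(x)-\frac x3\Big).
\]
We set $\mu_n=\mu_{n-1}+\frac1{2|a_n|}\delta_{a_n}$ and $\mu_\infty=\lim_n\mu_n$. Here $a_n>0$ for odd $n$, $a_n<0$ for even $n\ge2$, and $|a_n|\ge2^n$ is increasing. Define
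\[
v^n_s=u^{\mu_n}_{s'},\qquad\text{where }s'=(2^{\lceil n/2\rceil}s_+,\,2^{\lfloor n/2\rfloor}s_-).
\]
By Lemma~\ref{Lem:points}~(ii), $v^n_s\to v^{n-1}_s$ as $|a_n|\to\infty$. The function $u^{\mu_n}_{(1,1)}$ is a positive multiple of $v^n_{(1,1)}$ for even $n$, and of $v^n_{(1/2,1)}$ for odd $n$.

For functions which are positive at $0$, put
\[
\Delta(u,v)=\sup_{1\le x\le2}\Big|\frac{u(x)}{u(0)}-\frac{v(x)}{v(0)}\Big|.
\]
We choose $a_1,q_1,a_2,q_2,\dots$ in this order, so that the following hold for all $n\ge1$:
\begin{enumerate}[label=(\alph*)]
\item $v^n_s(0)>0$ and $\Delta(v^n_s,v^{n-1}_s)\le2^{-n}/30$ for $s=(1,1)$ and $s=(1/2,1)$;
\item $q_n\le1/n$ and $\Delta(w^{\mu_n}_{q_n},u^{\mu_n}_{(1,1)})\le1/30$;
\item $\Delta(w^{\mu_\infty}_{q_n},w^{\mu_n}_{q_n})\le1/30$.
\end{enumerate}
Condition (a) holds for large $|a_n|$. Condition (b) holds for small $q_n$, by Lemma~\ref{Lem:points}~(i). Condition (c) holds once $|a_{n+1}|$ is large, whatever the later choices are, because
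\[
0\le w^{\mu_n}_{q_n}(x)-w^{\mu_\infty}_{q_n}(x)\le\bP_x\Big(\sup_{t\le\be_{q_n}}|X_t|\ge|a_{n+1}|\Big).
\]

Let $\Gamma$ be the weight defined by $\mu_\infty$, and put $\rho_n=w^{\mu_\infty}_{q_n}/w^{\mu_\infty}_{q_n}(0)$. By (a)--(c), on $[1,2]$ we have
\[
\rho_n\ge1+h-\frac1{10}\quad\text{for even }n,\qquad
\rho_n\le1+h-\frac13+\frac1{10}\quad\text{for odd }n .
\]
The Markov property gives
\[
\frac{\bP[F_1\Gamma_{\be_{q_n}};1<\be_{q_n}]}{\bP[\Gamma_{\be_{q_n}}]}
=\ce^{-q_n}\bP[F_1\Gamma_1\rho_n(X_1)].
\]
Under (A), $X$ has unbounded variation, so the support of $X_1$ is $\bR$ by~\cite[Theorem 24.10]{Sato}. Hence $\bP[F_1\Gamma_1]>0$, and the right-hand side does not converge. This proves the assertion for the exponential clock.

Finally, suppose that $\bP[F_1\Gamma_t]/\bP[\Gamma_t]$ converged. Then \eqref{eq:abel} with $x=0$ and $s=1$ would converge as $q\to0+$, whether $\int_0^\infty\bP[\Gamma_t]\cd t$ is finite or not. This contradicts what we have just proved.\qed

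\end{document}
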